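\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{mathtools,amssymb,amsthm,titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{0pt}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
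\newcommand{\df}{\mathfrak d}
\newcommand{\af}{\mathfrak a}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pf}{\mathfrak p}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title{\large On the Bogo--Li conjecture for restrictions of Hilbert theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a totally real field of degree $d$. Bogo and Li conjectured that the diagonal restrictions of the theta series of $\Z$-unimodular $\Oc_F$-lattices span the elliptic modular forms of level one, and proved this for $d=2,3$. We prove the conjecture for all fields of degree $4$, $5$ and $7$, and disprove it in every sufficiently large degree. We show that it holds in all large weights if and only if the codifferent contains a totally positive element of trace one. In each degree, it holds for every field that contains none of a finite list of exceptional subfields.
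\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Theta series over totally real fields}
Let $M_k$ and $S_k$ be the spaces of modular forms and cusp forms of weight $k$ for $\SL_2(\Z)$. The lattice $E_8$ and the Leech lattice have theta series $E_4$ and $E_4^3-720\Delta$. Hence the theta series of even unimodular lattices span $M_k$ whenever $4\mid k$. One can ask whether this remains true if the lattices are required to have real multiplication by a given field.

Let $F$ be a totally real field of degree $d$, with ring of integers $\Oc$, different $\df$ and discriminant $D_F$. We write $\alpha_1,\dots,\alpha_d$ for the conjugates of $\alpha\in F$. A totally positive definite $\Oc$-lattice $(L,Q)$ is called \emph{$\Z$-unimodular} if $Q(L)\subset\df^{-1}$ and the even $\Z$-lattice $(L,\Tr Q)$ is unimodular. A weight $k>0$ is \emph{admissible} if $k$ is even and $4\mid dk$, that is, if $k$ is a multiple of $\kappa=4/\gcd(2,d)$. If $L$ has rank $2k$ with $k$ admissible, then
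\[
\theta_L(z)=\sum_{x\in L}e^{2\pi i\Tr(Q(x)z)},\qquad z\in\HH^d,
\]
lies in the space $M_k(F)$ of Hilbert modular forms of parallel weight $k$ for $\Gamma_F=\SL_2(\Oc)$. Let $\Theta_k(F)$ be the span of these series. The diagonal $\iota\colon\HH\to\HH^d$ induces a map $\iota^*\colon M_k(F)\to M_{dk}$, which sends $\theta_L$ to the theta series of $(L,\Tr Q)$. The following is \cite[Conjecture~1]{BL}, stated one weight at a time.\footnote{The graded algebras in \cite{BL} involve only admissible weights, and we keep this convention. Lattices of other ranks can exist: $E_8$ has rank two over $\Q(\zeta_{15})^+$.}

\begin{conj*}[Bogo--Li]
For every totally real field $F$ and every admissible $k$,
\begin{equation}\label{span}
\iota^*\Theta_k(F)=M_{dk}.
\end{equation}
\end{conj*}

The known cases are \cite[Theorems~1.1 and~6.1]{BL}. Those with $d\ge3$ rely on computer calculations.

\begin{thm*}[Bogo--Li]
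The conjecture holds for $d=2,3$, for $d=4$ and $D_F\le10^5$, and for $d=5$ and $D_F\le2\cdot10^6$. It holds for $d=6$ and $D_F\le5\cdot10^6$, provided that $D_F\ne453789,\,1397493$.
\end{thm*}

\subsection{Main result}
We show that the answer depends on the degree.

\begin{thm}\label{main}
\leavevmode
\begin{itemize}
\item[$i)$] The conjecture holds for every totally real field of degree $4$, $5$ or $7$.
\item[$ii)$] It fails in degree $6$ and in every sufficiently large degree. More precisely, given $N$, every sufficiently large $d$ is the degree of a field $F$ for which $\iota^*\Theta_k(F)$ has codimension at least $N$ in $M_{dk}$ in every admissible weight.
\end{itemize}
\end{thm}

The proof uses no computer calculation. The counterexamples come from the integer
\[
t(F)=\min\{\Tr\nu\mid\nu\in\df^{-1},\ \nu\gg0\},
\]
since the $q$-expansion of a diagonal restriction has no term $q^n$ with $0<n<t(F)$. Siegel's formula for $\zeta_F(-1)$ \cite{Si69} shows that $t(F)=1$ if $d\le5$ or $d=7$. Yatsyna \cite{Ya} related this condition to interlacing polynomials and, extending examples of Dobrowolski \cite{Do}, found a family of real cyclotomic fields with $t(F)>1$. These all have even degree. To reach every large degree, we view $\nu$ as a measure with integer moments and apply Szeg\H{o}'s theorem.

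In large weight there is no other obstruction.

\begin{thm}\label{largeweight}
Equality \eqref{span} holds for all sufficiently large admissible $k$ if and only if $t(F)=1$.
\end{thm}

\subsection{Fields without small integers}
The \emph{house} of an algebraic number is the largest absolute value of its conjugates. The next result gives the conjecture in all weights, under a condition that is polynomial in the degree.

\begin{thm}\label{house}
If every $\alpha\in\Oc\smallsetminus\Z$ has house greater than $24000\,d^4$, then the conjecture holds for $F$. In particular, it holds if $F$ has no subfield other than $\Q$ and $F$, and $D_F>(48000\,d^4)^{d(d-1)}$.
\end{thm}

We prove this by extending cusp forms off the diagonal. The same argument works over any subfield of $F$, and shows that in each degree the failures have finitely many sources.

\begin{thm}\label{finite}
For every $d$ there is a finite set $\mathcal E_d$ of totally real fields, whose degrees divide $d$ and do not belong to $\{1,2,3,4,5,7\}$, with the following property. The conjecture holds for every field of degree $d$ that contains no member of $\mathcal E_d$. It fails for every field of degree $d$ and odd class number that contains one.
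\end{thm}

\begin{cor}\label{corfinite}
If $d\le11$ or $d$ is prime, then there are only finitely many counterexamples of degree $d$.
\end{cor}

\begin{rmk}
\begin{enumerate}
\item Related finiteness results are known for fields of fixed degree without intermediate subfields. Yatsyna \cite[Theorem~1]{Ya} proved one for interlacing polynomials. Elgamal \cite{El} used the equidistribution theorem of \cite{ELMW} to realize almost all orders in such fields by integer symmetric matrices. His method should adapt to give the second assertion of Theorem~\ref{house} with an unspecified constant. We do not use equidistribution.
\item We do not compute the sets $\mathcal E_d$, nor the threshold for $d$ in Theorem~\ref{main}. The first degree in which we do not know whether a counterexample exists is $8$.
\end{enumerate}
\end{rmk}

\subsection{Examples}
The sextic field $K=\Q(\zeta_{21})^+$ has discriminant $453789$, so it is one of the two fields left out in \cite{BL}. It is also the first of Yatsyna's examples with $t(K)>1$. Every $\Z$-unimodular $\Oc_K$-lattice of rank four therefore has the Leech lattice as its trace lattice, and
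\[
\iota^*\Theta_2(K)=\C\,(E_4^3-720\Delta)\ne M_{12}.
\]
Every totally real extension of $K$ is again a counterexample, so the conclusion of Corollary~\ref{corfinite} is false for $d=12$. By \cite[Theorem~2]{Ya}, the fields $\Q(\zeta_{3p})^+$ give counterexamples of degree $p-1$ for all primes $p\ge7$.

\section{Theta series and the basis problem}\label{secbasis}

In this section, we turn the conjecture into a statement about the cusp forms $S_k(F)\subset M_k(F)$. We write $d\mu$ for the measure $y^{-2}dx\,dy$ on $\HH$ and for its powers.

\subsection{Eisenstein series}
For $x=(a:b)\in\mathbb P^1(F)$ let $\af=a\Oc+b\Oc$. The Hecke--Eisenstein series of even weight $k$ is
\begin{equation}\label{eis}
E_{F,k}(z)=\sum_{x\in\mathbb P^1(F)}\frac{\N(\af)^k}{\prod_j(a_jz_j+b_j)^k}
=1+\frac{2^d}{\zeta_F(1-k)}\sum_{\substack{\nu\in\df^{-1}\\ \nu\gg0}}\sigma_{k-1}(\nu\df)e^{2\pi i\Tr(\nu z)},
\end{equation}
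where $\sigma_s(\nf)=\sum_{\mathfrak b\mid\nf}\N(\mathfrak b)^s$; see \cite{Si69} or \cite[Section~2]{BL}. For $k=2$ we assume $d\ge2$ and use Hecke summation. We set
\[
R_k(F)=\C E_{F,k}\oplus S_k(F).
\]
At each cusp, the constant term of $E_{F,k}$ is the $k$-th power of a number independent of $k$. Hence $R_k(F)R_{k'}(F)\subset R_{k+k'}(F)$. Since $\iota^*E_{F,k}$ has constant term $1$, we have $\iota^*R_k(F)=M_{dk}$ if and only if $\iota^*S_k(F)=S_{dk}$.

\subsection{The principal genus}
Let $L$ be $\Z$-unimodular of rank $2k$, with $k$ admissible. At a finite place, $L$ becomes even unimodular after scaling by a generator of $\df$. It is then a sum of $k$ hyperbolic planes, or of $k-1$ hyperbolic planes and the norm form of the unramified quadratic extension. The determinant distinguishes the two cases, and the extension $F(\sqrt{\det L})/F$ is unramified at all places.

We call $L$ \emph{principal} if its determinant is a square. This is automatic if the class number of $F$ is odd. The principal lattices of rank $2k$ form a single genus. It is nonempty, because there is a totally positive space of dimension $2k$ that is split at all finite places. One takes copies of $E_8\otimes F$ or, for even $d$, copies of the quaternion algebra ramified exactly at the real places.

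The following solution of the basis problem is the standard argument of Waldspurger \cite{Wa} and B\"ocherer \cite{Bo}, carried out over $F$.

\begin{prop}\label{basis}
For admissible $k$, the theta series of the principal lattices of rank $2k$ span $R_k(F)$.
\end{prop}

\begin{proof}
Let $L$ run over the classes in the principal genus, with weights $w_L$ proportional to $|\mathrm{Aut}(L)|^{-1}$ and of sum $1$. By Siegel's theorem \cite{Si37}, we have $\sum w_L\theta_L=E_{F,k}$, and the differences $\theta_L-\theta_{L'}$ are cusp forms. It remains to obtain every cusp form.

Let $\mathbf E(\,\cdot\,;s)$ be the Siegel Eisenstein series on $\mathrm{Sp}_4(\A_F)$ attached to the standard section that is spherical at all finite places and of scalar weight $k$ at the real places. At $s_0=k-\frac32$ this is the Siegel--Weil section of $L$. Since $L\otimes F$ is anisotropic of dimension $2k>3$, the Siegel--Weil formula of Kudla and Rallis \cite{KR} says that $\mathbf E$ is holomorphic at $s_0$, with value the average of the theta series of genus two. On $\SL_2\times\SL_2$ this reads
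\begin{equation}\label{sw}
\mathbf E(z,z';s_0)=\sum_Lw_L\theta_L(z)\theta_L(z').
\end{equation}
By strong approximation, $S_k(F)$ has a basis of forms $f$ that each generate an irreducible cuspidal representation $\pi$ of $\SL_2(\A_F)$, spherical at all finite places. For such $f$, the doubling identity and its unramified computation \cite[Part~A]{GPSR} give
\[
\int_{\Gamma_F\backslash\HH^d}\mathbf E(z,-\overline{z'};s)f(z')\N(y')^kd\mu(z')
=c(s)\frac{L(s+\frac12,\pi,\Ad)}{\zeta_F(s+\frac32)\zeta_F(2s+1)}f(z).
\]
Up to a nowhere vanishing entire factor, the archimedean term $c(s)$ is the $d$-th power of $\int_1^\infty x^{-(k+s+3/2)/2}dx$. So $c(s_0)$ is finite and nonzero. The value $L(k-1,\pi,\Ad)$ is also finite and nonzero. For $k\ge4$ it is given by an absolutely convergent Euler product. For $k=2$ we use that the Rankin--Selberg function $\zeta_F(s)L(s,\pi,\Ad)$ has a simple pole at $s=1$. By \eqref{sw}, the sum $\sum w_L\langle f,\theta_L\rangle\theta_L$ is a nonzero multiple of $f$.
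\end{proof}

\subsubsection{} Only three weights need to be checked.

\begin{lem}\label{three}
The following are equivalent:
\begin{itemize}
\item[$i)$] $\iota^*S_k(F)=S_{dk}$ for $k=\kappa,2\kappa,3\kappa$;
\item[$ii)$] $\iota^*R_k(F)=M_{dk}$ for all admissible $k$.
\end{itemize}
They imply the conjecture for $F$, and are equivalent to it if the class number is odd.
\end{lem}

\begin{proof}
Let $n=d\kappa/4$. The monomials $E_4^a\Delta^b$ with $a+3b=nm$ form a basis of $M_{4nm}$. If $m\ge4$, then $a\ge n$ or $b\ge n$, so the monomial is divisible by $E_4^n\in M_{4n}$ or by $\Delta^n\in M_{12n}$. Hence the algebra $\bigoplus_mM_{4nm}$ is generated in degrees $m\le3$, which gives the equivalence. The last sentence follows from Proposition~\ref{basis}.
\end{proof}

\section{Traces in the codifferent}\label{sectrace}

\subsection{The obstruction at the cusp}
If $f\in M_k(F)$ has Fourier coefficients $a(\nu)$, the coefficient of $q^n$ in $\iota^*f$ is $\sum_{\Tr\nu=n}a(\nu)$. It vanishes for $0<n<t(F)$. For admissible $k$, the coefficients of $q^0,\dots,q^{\lfloor dk/12\rfloor}$ are coordinates on $M_{dk}$. Hence
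\begin{equation}\label{codim}
\dim M_{dk}-\dim\iota^*\Theta_k(F)\ge\min\big(t(F)-1,\lfloor dk/12\rfloor\big).
\end{equation}
For a subfield $K\subset F$, the relative trace preserves total positivity and maps $\df_F^{-1}$ into $\df_K^{-1}$. Thus $t(F)\ge t(K)$.

The next lemma is a case of \cite[Theorem~2]{Ya}. We include a direct proof.

\begin{lem}\label{sextic}
For $F=\Q(\zeta_{21})^+$ we have $t(F)>1$.
\end{lem}

\begin{proof}
We have $\df=\pf_3\pf_7^5$, where $\pf_3$ and $\pf_7$ are the unique primes above $3$ and $7$, of norms $27$ and $7$. The primes above $2$ and $5$ have norms $64$ and $125$. If $\nu\in\df^{-1}$ is totally positive of trace one, then $\N(\nu\df)\le3^37^5/6^6<10$. So $\nu\df$ is $\Oc$ or $\pf_7$. The extension $\Q(\zeta_{21})/F$ is unramified at all finite places, and defines a character $\chi$ of the narrow class group. The prime $\pf_7$ splits and $\pf_3$ is inert. Hence $\chi(\nu\df)=\chi(\df)=-1$, whereas $\chi(\Oc)=\chi(\pf_7)=1$.
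\end{proof}

\subsection{Measures with integer moments}
Let $\mu$ be a finite positive measure with infinite support in $[c-2,c+2]$, and let $m_n=\int x^nd\mu$. Let $p_n$ be its monic orthogonal polynomials, and set
\[
h_n=\int p_n^2\,d\mu,\qquad b_n=h_n^{-1}\int xp_n^2\,d\mu.
\]
We use Szeg\H{o}'s theorem in the form due to Shohat and Nevai \cite[Theorem~1.9.1]{Sim}: \emph{if $\limsup h_n>0$, then the support of $\mu$ is all of $[c-2,c+2]$, the sequence $h_n$ has a finite limit, and $b_n\to c$.} The counting argument below is modelled on Pisot's \cite{Pi}.

\begin{lem}\label{countable}
There are only countably many $c\in\R$ for which $[c-2,c+2]$ carries a positive measure with infinite support and with $m_n\in\Z$ for all $n\ge0$.
\end{lem}

\begin{proof}
Let $\mu$ be such a measure. The determinant $\det(m_{i+j})_{0\le i,j\le n}=h_0\cdots h_n$ is a positive integer for every $n$. So $h_n$ does not tend to $0$, and the theorem above applies. In particular $\mu$ determines $c$.

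The coefficients of $p_n$ are universal rational functions of $m_0,\dots,m_{2n-1}$. Hence there are rational functions $\Phi_n$, independent of $\mu$ and $c$, such that
\begin{align*}
h_n-h_{n-1}&=m_{2n}-\Phi_{2n}(m_0,\dots,m_{2n-1}),\\
h_n(b_n-b_{n-1})&=m_{2n+1}-\Phi_{2n+1}(m_0,\dots,m_{2n}).
\end{align*}
Both left-hand sides tend to $0$. From some index on, $m_n$ is therefore the integer nearest to $\Phi_n(m_0,\dots,m_{n-1})$. So the moments are determined by that index and finitely many integers. Since a compactly supported measure is determined by its moments, there are only countably many $\mu$.
\end{proof}

\begin{prop}\label{largetrace}
Given $N$, every sufficiently large $d$ is the degree of a totally real field $F$ with $t(F)>N$.
\end{prop}

\begin{proof}
Fix $c$ outside the countable set of Lemma~\ref{countable}, and let $I_n=[c-2-\frac1n,c+2+\frac1n]$. We claim that for some $n$, every positive measure on $I_n$ with integer moments and mass at most $N$ has at most $n$ points in its support.

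Otherwise, choose a counterexample $\mu_n$ for each $n$. A subsequence converges weakly to a measure $\mu$ on $[c-2,c+2]$. The moments converge, so $\mu$ has integer moments. A Hankel determinant of fixed size is a positive integer for $\mu_n$ when $n$ is large, hence also for $\mu$. So $\mu$ has infinite support, contrary to the choice of $c$.

Fix $n$ as in the claim. Ennola \cite{En} proved that an interval of length greater than $4$ contains all the roots of a monic irreducible integer polynomial of any sufficiently large degree. For large $d>n$, we may thus choose an algebraic integer $\alpha$ of degree $d$ with all its conjugates in $I_n$. Let $F=\Q(\alpha)$ and let $\nu\in\df^{-1}$ be totally positive. The measure $\sum_j\nu_j\delta_{\alpha_j}$ has $d$ points in its support, and its moments $\Tr(\nu\alpha^m)$ are integers. By the claim, its mass $\Tr\nu$ exceeds $N$.
\end{proof}

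Theorem~\ref{main}$\,ii)$ follows from \eqref{codim}, Lemma~\ref{sextic} and Proposition~\ref{largetrace}.

\subsection{Large weights}
We first check that the diagonal is embedded away from the cusp. This comes down to a binary case of Kitaoka's results on minimal vectors under scalar extension \cite[Chapter~7]{Ki}.

\begin{lem}\label{rigid}
If $\gamma\in\Gamma_F$ and $\gamma\iota(\tau)=\iota(\tau')$ for some $\tau,\tau'\in\HH$, then $\gamma\in\SL_2(\Z)$.
\end{lem}

\begin{proof}
The elements of $\SL_2(\R)$ sending $\tau$ to $\tau'$ span a real plane $W$ of matrices, on which $\det$ is positive definite. All conjugates $\gamma_j$ lie in $W$. Expand $\gamma$ in an integral basis of $\Oc$. The coefficients are integer matrices and are real linear combinations of the $\gamma_j$. So $\gamma\in\Oc\otimes\Lambda$, where $\Lambda=W\cap\mathrm{Mat}_2(\Z)$ has rank one or two.

Let $x\in\Oc$ be a coordinate of $\gamma$ in a reduced basis of $(\Lambda,\det)$. A reduced positive integral form in at most two variables is at least $\frac34$ times the square of each variable. Hence $\det\gamma_j=1$ gives $x_j^2\le\frac43$, and so $|x_j^3-x_j|<1$ for all $j$. Taking norms, we find $x^3=x$. Thus $\gamma\in\Lambda$.
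\end{proof}

\begin{proof}[Proof of Theorem~\ref{largeweight}]
The condition is necessary by \eqref{codim}. Suppose that $t(F)=1$; we may assume $d\ge2$. Let $Y$ be the Baily--Borel compactification of $\Gamma_F\backslash\HH^d$. It is projective, and the local modular forms of even weight $k$ form a coherent sheaf $\mathcal M_k$ on it. For a sufficiently divisible $k_1$, the sheaf $\mathcal M_{k_1}$ is invertible and ample, and is locally generated by a nowhere vanishing form; see \cite{BB} and \cite[Chapter~II]{Fr}. Let $\mathcal S_k\subset\mathcal M_k$ be the subsheaf of forms vanishing at the cusps, and let $\mathcal S^\Q_{dk}$ be its analogue on the compact modular curve. By Lemma~\ref{rigid}, this curve maps injectively to $Y$. We claim that the restriction map
\begin{equation}\label{sheaf}
\mathcal S_k\longrightarrow\iota_*\mathcal S^\Q_{dk}
\end{equation}
is surjective on stalks.

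At a point $\tau\in\HH$, the stabilizers of $\tau$ in $\SL_2(\Z)$ and of $\iota(\tau)$ in $\Gamma_F$ agree, by Lemma~\ref{rigid}. An invariant germ $g$ at $\tau$ is the restriction of the weight $k$ average of $z\mapsto g(z_1)$ over this finite group.

At the cusp, choose a totally positive $\nu_0\in\df^{-1}$ of trace one and set
\[
u(z)=\sum_{\nu\in\nu_0\Oc^{\times2}}e^{2\pi i\Tr(\nu z)}.
\]
This is a holomorphic function near $\infty\in Y$ that vanishes at $\infty$, and $\iota^*u=aq+O(q^2)$ with $a\ge1$. Every convergent power series in $q$ without constant term is therefore $h(\iota^*u)$ for a convergent series $h$ with $h(0)=0$. As $k$ is even, the automorphy factor is trivial on the stabilizer of $\infty$. So $h(u)$ is a germ of $\mathcal S_k$, and the claim follows.

Tensoring \eqref{sheaf} with $\mathcal M_{k_1}$ replaces $k$ by $k+k_1$. Serre's vanishing theorem, applied to the kernels for $k=2,4,\dots,k_1$, shows that \eqref{sheaf} is surjective on global sections for all large even $k$. We conclude by Proposition~\ref{basis}.
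\end{proof}

\section{Fields of small degree}\label{secsmall}

\subsection{Eisenstein series at an elliptic point}
Let $\rho=e^{2\pi i/3}$. A nonzero form in $M_\ell$ vanishes at $\rho$ to an order congruent to $\ell$ modulo $3$. We show that $\iota^*E_{F,k}$ has the least possible order by isolating the dominant terms of \eqref{eis}, as Rankin and Swinnerton-Dyer \cite{RSD} did over $\Q$.

For $x=(a:b)\in\mathbb P^1(F)$, define the integral ideal $\nf_x=(a^2-ab+b^2)\af^{-2}$. Let $P$ be the set of $x$ with $ab(a-b)\ne0$.

\begin{lem}\label{tail}
We have $\sum_{x\in P}\N(\nf_x)^{-3}<3$.
\end{lem}

\begin{proof}
For $x\in P$, the number $ab(a-b)$ is a nonzero element of $\af^3$. The identity
\[
4(a^2-ab+b^2)^3=27\big(ab(a-b)\big)^2+\big((a+b)(2a-b)(a-2b)\big)^2
\]
then gives
\begin{equation}\label{gapnorm}
\N(\nf_x)\ge(27/4)^{d/3}.
\end{equation}
Let $s(\nf)$ be the number of roots of $u^2+u+1$ in $\Oc/\nf$. We claim that at most $3s(\nf)$ points $x$ have $\nf_x=\nf$. Consider the ideal $J_x=(a\rho+b)\af^{-1}\Oc[\rho]$. At a prime $\pf$, scale $a,b$ to be coprime. If $\pf\nmid\nf$, then $a\rho+b$ is a unit. If $\pf\mid\nf$, then $a$ is a unit and $-b/a$ is a root modulo $\nf$. So $J_x$ is generated by $\nf$ and $\rho-u$ for one of the $s(\nf)$ roots $u$.

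Suppose that $J_x=J_{x'}$, and write $(a'\rho+b')/(a\rho+b)=a''\rho+b''$. Locally everywhere, this quotient is a scalar times a unit of $\Oc[\rho]$. Hence $\nf_{x''}=\Oc$, and $x''\notin P$ by \eqref{gapnorm}. This leaves three choices for $x'$ and proves the claim.

Let us bound the Euler factors of $\sum s(\nf)\N(\nf)^{-2}$. For $\pf\nmid3$ we have $s(\pf^j)\le2$, so the factor is at most $(\N\pf^2+1)/(\N\pf^2-1)$. It equals $1$ if $\N\pf=2$, so it is at most $17/15$ for all $\pf\mid2$. For $\pf\mid3$, all roots are $1$ modulo $\pf$. Then $s(\pf^j)\le\N\pf^{j-1}$, and the factor is at most $7/6$. There are at most $d$ primes above each $p$, and $\prod_{p\ge5}(p^2+1)/(p^2-1)=6/5$. We get
\[
\sum_{x\in P}\N(\nf_x)^{-3}\le3\Big(\frac{27}4\Big)^{-d/3}\Big(\frac{17}{15}\cdot\frac76\cdot\frac65\Big)^d<3,
\]
since $(119/75)^3<4$.
\end{proof}

\begin{prop}\label{order}
For every $F$ and every even $k\ge6$, the form $\iota^*E_{F,k}$ vanishes at $\rho$ to order at most $2$.
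\end{prop}

\begin{proof}
In the coordinate $w=(\tau-\rho)/(\tau-\bar\rho)$, the series \eqref{eis} becomes
\[
(1-w)^{-dk}\,\iota^*E_{F,k}(\tau)=\sum_xc_x\prod_j(1-u_{x,j}w)^{-k},
\]
where
\[
c_x=\frac{\N(\af)^k}{\prod_j(a_j\rho+b_j)^k},\qquad u_{x,j}=\frac{a_j\bar\rho+b_j}{a_j\rho+b_j}.
\]
We have $|c_x|=\N(\nf_x)^{-k/2}$ and $|u_{x,j}|=1$. Let $m\in\{0,1,2\}$ be congruent to $dk$ modulo $3$, and let $C=\binom{dk+m-1}{m}$. For each of the three points outside $P$, we can take $a\rho+b$ to be a cube root of unity $\zeta$. Its contribution to the coefficient of $w^m$ is $C\zeta^{-dk-2m}=C$. A point $x\in P$ contributes at most $C\N(\nf_x)^{-3}$ in absolute value. By Lemma~\ref{tail}, the coefficient is nonzero.
\end{proof}

\subsection{Weight four}
Let $d\in\{3,4,5,7\}$. Then $M_{2d}$ has dimension one, so
\[
\iota^*E_{F,2}=E_{2d}=1+e_dq+\cdots,\qquad(e_3,e_4,e_5,e_7)=(-504,480,-264,-24).
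\]
Write $\iota^*E_{F,4}=1+A_1q+A_2q^2+\cdots$. All $A_n$ are nonnegative, since $\zeta_F(-3)>0$.

\begin{lem}\label{first}
We have $A_1\le|e_d|(10/d^2)^d$.
\end{lem}

\begin{proof}
If $\nu\gg0$ has trace one, then $\N(\nu\df)\le D_Fd^{-d}$. Hence $\sigma_3(\nu\df)\le D_F^2d^{-2d}\sigma_1(\nu\df)$. The functional equation gives
\[
\frac{|\zeta_F(-1)|}{\zeta_F(-3)}=D_F^{-2}\Big(\frac{2\pi^2}3\Big)^d\frac{\zeta_F(2)}{\zeta_F(4)}\le10^dD_F^{-2},
\]
because $\zeta_F(2)/\zeta_F(4)=\prod_\pf(1+\N\pf^{-2})\le(15/\pi^2)^d$. Now compare the coefficients of $q$ given by \eqref{eis} for $k=2$ and $k=4$.
\end{proof}

\subsubsection{} In degree seven we need one more form. We construct it from an ideal of $F(\rho)$ with a scaled trace form, that is, from an ideal lattice in the sense of \cite{Ba}.

\begin{lem}\label{septic}
If $d=7$, there is a principal lattice $L$ of rank $8$ such that either $\iota^*\theta_L=E_4^7$, or $\iota^*\theta_L=1+240q+Bq^2+\cdots$ with $B\le32400$.
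\end{lem}

\begin{proof}
As $d$ is odd, some prime above $3$ has odd ramification index, and it ramifies in $F(\rho)$. So $F(\rho)$ is not contained in the narrow Hilbert class field. By Chebotarev's theorem we can write $\df^{-1}=\alpha\pf$, with $\alpha\gg0$ and $\pf\nmid3$ split in $F(\rho)$. Let $I$ be a prime of $\Oc[\rho]$ above $\pf$. It is invertible and $\alpha I\bar I=\df^{-1}\Oc[\rho]$. Hence
\[
h(x,y)=\Tr_{F(\rho)/\Q(\rho)}(\alpha x\bar y)
\]
makes $I$ a positive definite unimodular hermitian $\Z[\rho]$-lattice of rank $7$. Following the construction of $E_8$ from the tetracode \cite[Chapter~7]{CS}, we set
\[
L=\big\{x\in I^4\ \big|\ x_3\equiv x_1+x_2,\ x_4\equiv x_1-x_2\bmod\sqrt{-3}\,I\big\},\qquad Q(x)=\frac\alpha3\sum_ix_i\bar x_i.
\]
The class of $\alpha x_i\bar x_i$ modulo $3\df^{-1}$ depends only on $x_i$ modulo $\sqrt{-3}\,I$. So the parallelogram law gives $Q(L)\subset\df^{-1}$. The $\Z$-lattice $(I^4,\Tr Q)$ has determinant $3^{-28}$, and $L$ has index $3^{14}$ in it. Thus $L$ is $\Z$-unimodular. It is principal because $L\otimes F$ is a sum of four copies of one binary space.

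The lattice $(L,\Tr Q)$ depends only on $(I,h)$, and the construction commutes with orthogonal sums. By Feit's classification \cite{Fe}, $I$ is $\Z[\rho]^7$ or $\Z[\rho]\oplus K_{12}$. Here $K_{12}$ is the Coxeter--Todd lattice, which has hermitian minimum $2$ and $756$ minimal vectors. Each summand $\Z[\rho]$ yields $E_8$. It remains to show that $K_{12}$ yields a lattice with no vector of value $1$ and at most $30240=32400-2160$ vectors of value $2$.

If two of the $x_i$ lie in $\sqrt{-3}K_{12}$, then all four do. Among these vectors, none has value $1$ and $4\cdot756$ have value $2$. Otherwise at least three $x_i$ are nonzero, so the value is at least $2$. Equality requires one $x_i$ to be zero and the others to be minimal, and their classes modulo $\sqrt{-3}$ then determine each other. Distinct minimal vectors $x,y$ in one class satisfy $h(x-y,x-y)\ge6$, that is, $\mathrm{Re}\,h(x,y)\le-1$. So a class contains at most three of them. The total is at most $4\cdot756\,(1+9)=30240$.
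\end{proof}

\begin{prop}\label{four}
For $d\in\{3,4,5,7\}$ we have $\iota^*R_4(F)=M_{4d}$.
\end{prop}

\begin{proof}
The space $R_4(F)$ contains $E_{F,2}^2$ and $E_{F,4}$. Their restrictions begin with $1+2e_dq$ and $1+A_1q$. For $d=3,5$ we have $2e_d<0\le A_1$. For $d=4$ we have $A_1<74<2e_4$ by Lemma~\ref{first}. Since $\dim M_{4d}=2$, these cases are settled.

Let $d=7$, so that $\dim M_{28}=3$. Represent a form $1+aq+bq^2+\cdots$ by the point $(a,b)$. Then $\iota^*E_{F,2}^2=E_{14}^2$ is the point $(-48,-392688)$. Since $0\le A_1<1$ and $A_2\ge0$, the line from it to $\iota^*E_{F,4}$ has slope at least $392688/49>8000$. The line from it to the form $\iota^*\theta_L$ of Lemma~\ref{septic} has slope $936$ in the first case, and at most $1476$ in the second. Hence the three forms are linearly independent.
\end{proof}

\subsubsection{} The following gives Theorem~\ref{main}$\,i)$, by Lemma~\ref{three}.

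\begin{thm}\label{small}
If $d\le5$ or $d=7$, then $\iota^*R_k(F)=M_{dk}$ for all admissible $k$.
\end{thm}

\begin{proof}
The case $d=1$ is trivial. For admissible $k\le4$, the equality holds by Proposition~\ref{four} or because $\dim M_{dk}=1$. The monomial $E_4^a\Delta^b$ has order $a$ at $\rho$. So a subspace of $M_{4m}$ is the whole space as soon as it contains forms of all orders $a\equiv m\bmod3$ with $0\le a\le m$. For the remaining weights $k\le3\kappa$, we list the orders obtained from products of forms of lower admissible weight.
\[
\begin{array}{c|c|c|c}
d&k&\text{orders from products}&\text{missing order}\\\hline
2&6&3&0\\
3&8,\ 12&\text{all}&\text{none}\\
4&6&3,6&0\\
5&8&4,7,10&1\\
5&12&3,6,\dots,15&0\\
7&8&\text{all}&\text{none}\\
7&12&3,6,\dots,21&0
\end{array}
\]
Each missing order is that of $\iota^*E_{F,k}$, by Proposition~\ref{order}. We conclude by Lemma~\ref{three}.
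\end{proof}

\section{Extension of cusp forms}\label{secext}

Let $K\subsetneq F$ be a subfield of degree $d_0$, and let $r=d/d_0\ge2$. Fix an even weight $k\ge2$ and set $\ell=rk$. For a real place $j$ of $F$, let $p(j)$ be the place of $K$ below it. The embedding $\iota_K\colon\HH^{d_0}\to\HH^d$, $w\mapsto(w_{p(j)})_j$, induces
\[
\iota_K^*\colon S_k(F)\longrightarrow S_\ell(K).
\]
We will show that this map is surjective when the small integers of $F$ all lie in $K$. The idea of cutting off a Bergman kernel and controlling the error by an $L^2$-estimate is familiar from the construction of peak sections \cite{Ti}. Here the estimate comes from bounds towards the Ramanujan conjecture, which also cover $k=2$.

\subsection{A spectral gap}
For functions of weight $k$ on a quotient of $\HH^d$ we use the norm $\|\varphi\|^2=\int|\varphi|^2\N(y)^kd\mu$. We set $D_j\varphi=2y_j\,\partial\varphi/\partial\bar z_j$.

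\begin{lem}\label{gap}
Let $\varphi$ be smooth of weight $k$ for $\Gamma_F$, compactly supported modulo $\Gamma_F$, and orthogonal to $S_k(F)$. Then $\sum_j\|D_j\varphi\|^2\ge\frac3{16}\|\varphi\|^2$.
\end{lem}

\begin{proof}
We decompose $L^2(\Gamma_F\backslash\SL_2(\R)^d)$ into irreducible representations. Let $\lambda_j$ be the Casimir eigenvalue at the place $j$, normalized as the Laplace eigenvalue in weight $0$. On vectors of weight $k$, the form $\|D_j\varphi\|^2$ is $\lambda_j+\frac k2(\frac k2-1)$ times $\|\varphi\|^2$.

The residual spectrum consists of the constants, which have weight $0$. On the continuous spectrum, $\lambda_j\ge\frac14$. Cuspidal representations of $\SL_2$ are constituents of cuspidal representations of $\mathrm{GL}_2$ \cite{LL}. Their components in the principal or complementary series therefore have $\lambda_j\ge\frac3{16}$, over any number field; see \cite{GJ}, or \cite[Theorem~1]{BlBr} for a stronger bound. A discrete series containing the weight $k$ has even lowest weight $m\le k$. It gives the factor $\frac k2(\frac k2-1)-\frac m2(\frac m2-1)$, which is at least $2$ unless $m=k$. Finally, the weight $k$ vectors with $m=k$ at all places form $S_k(F)$.
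\end{proof}

\subsection{Kernels}
For $z,w\in\HH$, with imaginary parts $y,v$, we set
\[
X(z,w)=\frac{|z-\bar w|^2}{4yv}=\cosh^2\Big(\frac{\dist(z,w)}2\Big),\qquad
B_k(z,w)=c_k\Big(\frac{2i}{z-\bar w}\Big)^k,\qquad c_k=\frac{k-1}{4\pi}.
\]
Then $|B_k|(yv)^{k/2}=c_kX^{-k/2}$, and the disc $X(\,\cdot\,,w)\le x$ has area $4\pi(x-1)$. For holomorphic $f$ and a real function $\eta$ on $[1,\infty)$, the mean value property gives
\begin{equation}\label{mean}
\int_\HH f(z)\overline{B_k(z,w)}\,\eta(X(z,w))\,y^kd\mu(z)=m_\eta f(w),\qquad m_\eta=(k-1)\int_1^\infty\eta(x)x^{-k}dx,
\end{equation}
whenever the integrals converge absolutely.

For a function $\beta\ge0$ on $[1,\infty)$, we define
\[
\widehat\beta(w,w')=\int_\HH\beta(X(z,w))\beta(X(z,w'))\,d\mu(z).
\]
It depends only on the distance from $w$ to $w'$. With norms taken for the measure $4\pi\,dx$, we have
\begin{equation}\label{conv}
\widehat\beta\le\|\beta\|_2^2,\qquad\int_\HH\widehat\beta(w,w')\,d\mu(w')=\|\beta\|_1^2.
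\end{equation}
For $\beta(x)=1/x$, a computation in the unit disc with $w=0$ and $w'=a\in(0,1)$ gives
\begin{equation}\label{log}
\widehat\beta(w,w')=4(1-a^2)\int_{|z|<1}\frac{dx\,dy}{|1-az|^2}=\frac{4\pi\log X(w,w')}{X(w,w')-1}.
\end{equation}

\begin{lem}\label{schur}
Let $\beta_1,\dots,\beta_d\ge0$ and let $u\in L^2(\Gamma_K\backslash\HH^{d_0})$ be nonnegative. Then the function $U(z)=\int_{\HH^{d_0}}\prod_j\beta_j(X(z_j,w_{p(j)}))u(w)\,d\mu(w)$ satisfies
\[
\int_{\Gamma_K\backslash\HH^d}U^2d\mu\le\|u\|^2\prod_{n=1}^{d_0}\int_\HH\prod_{p(j)=n}\widehat\beta_j(i,w')\,d\mu(w').
\]
\end{lem}

\begin{proof}
The left-hand side is an integral over $\Gamma_K\backslash(\HH^d\times\HH^{d_0}\times\HH^{d_0})$. Integrating first over $z$, we get
\[
\int_{\Gamma_K\backslash(\HH^{d_0}\times\HH^{d_0})}u(w)u(w')\prod_j\widehat\beta_j(w_{p(j)},w'_{p(j)})\,d\mu(w)\,d\mu(w').
\]
Now use $2u(w)u(w')\le u(w)^2+u(w')^2$.
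\end{proof}

\subsection{The extension theorem}
Since $S_\ell(K)$ has finite dimension, there is a relatively compact subset $\Omega\subset\HH^{d_0}$, contained in a fundamental domain for $\Gamma_K$, such that
\begin{equation}\label{omega}
\|g\|_\Omega^2\coloneqq\int_\Omega|g|^2\N(v)^\ell d\mu\ge\tfrac12\|g\|^2\qquad\text{for all }g\in S_\ell(K).
\end{equation}
Choose $A$ such that $e^{\dist(w_n,i)}\le A$ for all $w\in\Omega$ and all $n$. Choose $T$ such that
\begin{equation}\label{T}
T\ge8d,\qquad T\ge15d\,\big(2r\log^2(3T)\big)^{d_0}.
\end{equation}
These choices depend only on $K$, $d$ and $k$.

\begin{thm}\label{extension}
If every element of $\Oc\smallsetminus K$ has house greater than $12TA$, then $\iota_K^*\colon S_k(F)\to S_\ell(K)$ is surjective.
\end{thm}

\begin{proof}
Suppose not. Then some nonzero $g\in S_\ell(K)$ is orthogonal to the image for the inner product $\langle\,,\rangle_\Omega$. We use $g$ to contradict Lemma~\ref{gap}.

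\emph{Construction of $\varphi$.} Choose a smooth function $\eta\colon[1,\infty)\to[0,1]$ that equals $1$ on $[1,T]$, vanishes on $[3T,\infty)$, and satisfies $|\eta'(x)|\le1/x$. This is possible since $\log3>1$. We have $m_\eta\ge1-1/T$, so $m_\eta^{2d}\ge\frac34$. Let $b=B_k\cdot\eta(X)$ and
\[
G(z)=\int_\Omega\prod_jb(z_j,w_{p(j)})\,g(w)\N(v)^\ell d\mu(w).
\]
This function is smooth and compactly supported on $\HH^d$. We set
\[
\varphi=\sum_{\gamma\in\Gamma_F/\pm1}G|_k\gamma,\qquad\psi=\sum_{\gamma\in\Gamma_K/\pm1}G|_k\gamma.
\]
For $f\in S_k(F)$, unfolding and \eqref{mean} give $\langle f,\varphi\rangle=m_\eta^d\langle\iota_K^*f,g\rangle_\Omega=0$.

\emph{Reduction to $\Gamma_K$.} Suppose that $\gamma\in\Gamma_F$ and that both $z$ and $\gamma z$ lie in the support of $G$. As $e^{\dist}\le4X$, each coordinate of a point of this support is within distance $\log(12TA)$ of $i$. Hence $\dist(\gamma_ji,i)\le2\log(12TA)$. The operator norm of $\gamma_j$ is $e^{\dist(\gamma_ji,i)/2}$, so the entries of $\gamma$ have house at most $12TA$. By hypothesis $\gamma\in\Gamma_K$. Since $\|\varphi\|^2=\sum_\gamma\langle G|_k\gamma,G\rangle_{\HH^d}$, and similarly for the derivatives, we deduce that
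\[
\|\varphi\|=\|\psi\|,\qquad\|D_j\varphi\|=\|D_j\psi\|,
\]
where the norms involving $\psi$ are taken on $\Gamma_K\backslash\HH^d$.

\emph{Upper bound for $D_j\psi$.} By the equivariance of $b$, the function $\psi$ is given by the same integral as $G$, taken over $\Gamma_K\Omega$. Since $B_k$ is holomorphic in $z$ and $|2y\,\partial X/\partial\bar z|=\sqrt{X(X-1)}\le X$, we have
\[
|b|(yv)^{k/2}\le\beta(X),\qquad|2y\,\partial b/\partial\bar z|(yv)^{k/2}\le\beta_*(X),
\]
where $\beta$ and $\beta_*$ equal $c_kx^{-k/2}$ on $[1,3T]$ and $[T,3T]$ respectively, and vanish elsewhere. They satisfy
\[
\|\beta\|_2^2\le c_k,\qquad\|\beta_*\|_2^2\le c_k/T,\qquad\|\beta\|_1=(k-1)\int_1^{3T}x^{-k/2}dx\le\log(3T).
\]
The last bound is an equality for $k=2$, and for $k\ge4$ we have $\|\beta\|_1\le3$. We apply Lemma~\ref{schur} with $\beta_*$ at the place $j$ and $\beta$ at the others. Above each place of $K$, we use the second formula of \eqref{conv} at one place different from $j$, and the first formula at the remaining $r-1$ places. This gives
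\begin{equation}\label{upper}
\|D_j\psi\|^2\le c_k^{d-d_0}\,T^{-1}\log^{2d_0}(3T)\,\|g\|_\Omega^2.
\end{equation}

\emph{Lower bound for $\psi$.} Consider the untruncated integral
\[
\widetilde G(z)=\int_{\HH^{d_0}}\prod_jB_k(z_j,w_{p(j)})\,g(w)\N(v)^\ell d\mu(w).
\]
It converges locally uniformly, because $|g|\N(v)^{\ell/2}$ is bounded and $\ell\ge4$. So $\widetilde G$ is holomorphic of weight $k$ for $\Gamma_K$. We have $B_k^r=c_k^rc_\ell^{-1}B_\ell$, and \eqref{mean} in weight $\ell$ with $\eta=1$ gives
\[
\iota_K^*\widetilde G=\lambda g,\qquad\lambda=c_k^{d-d_0}\Big(\frac{k-1}{\ell-1}\Big)^{d_0}\ge c_k^{d-d_0}(2r)^{-d_0}.
\]
Since $r\ge2$, the $r$-th power of \eqref{log} is integrable. As $X^{-k/2}\le X^{-1}$, Lemma~\ref{schur} shows that the triple integral defining $\|\widetilde G\|^2$ on $\Gamma_K\backslash\HH^d$ converges absolutely. Integrating first over $z$ by \eqref{mean}, we find
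\[
\|\widetilde G\|^2=\langle\iota_K^*\widetilde G,g\rangle=\lambda\|g\|^2.
\]
On the other hand, unfolding $\psi$ gives $\langle\widetilde G,\psi\rangle=m_\eta^d\lambda\|g\|_\Omega^2$. By the Cauchy--Schwarz inequality and \eqref{omega},
\begin{equation}\label{lower}
\|\psi\|^2\ge\tfrac12m_\eta^{2d}\lambda\|g\|_\Omega^2\ge\tfrac38c_k^{d-d_0}(2r)^{-d_0}\|g\|_\Omega^2.
\end{equation}
Inserting \eqref{upper} and \eqref{lower} in Lemma~\ref{gap} yields $T\le\frac{128}9d\,(2r\log^2(3T))^{d_0}$. This contradicts \eqref{T}.
\end{proof}

\subsection{Spans of diagonal restrictions}
We now deduce the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{house}]
By Theorem~\ref{small} we may assume $d\ge6$. We take $K=\Q$ and $k\in\{\kappa,2\kappa,3\kappa\}$, so that $r=d$ and $\ell\le12d$. Let $\Omega$ be the part of the standard fundamental domain where $v<2d-1$. For $g=\sum a_nq^n\in S_\ell$, the integral of $|g|^2v^\ell d\mu$ over the part $v>v_0$, with $v_0\ge1$, is
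\[
\sum_{n\ge1}|a_n|^2\int_{v_0}^\infty e^{-4\pi nv}v^{\ell-2}dv.
\]
For $v\ge2d-2$, replacing $v$ by $v+1$ multiplies each integrand by at most $e^{-4\pi+\ell/v}<\frac12$. So the mass above $2d-1$ is at most half the mass above $2d-2$, and \eqref{omega} holds. On $\Omega$ we have
\[
e^{\dist(w,i)}\le2\cosh\dist(w,i)\le v+\frac5{4v}\le2d,
\]
so we can take $A=2d$. The choice $T=1000d^3$ satisfies \eqref{T} provided that $\log^2(3000d^3)\le100d/3$. For $d=6$ the left-hand side is less than $180$, and its ratio to $d$ decreases for $d\ge6$. Since $12TA=24000\,d^4$, the first assertion follows from Theorem~\ref{extension} and Lemma~\ref{three}.

If $F$ has no intermediate subfield, then any $\alpha\in\Oc\smallsetminus\Z$ generates $F$. If its house is $H$, then $D_F\le\prod_{j\ne j'}|\alpha_j-\alpha_{j'}|\le(2H)^{d(d-1)}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
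Fix $d$, and view all fields as subfields of $\R$. Call a totally real field $K$ of degree $d_0\mid d$ \emph{good} if the restriction $S_{kd/d_0}(K)\to S_{dk}$ is surjective for $k=\kappa,2\kappa,3\kappa$. Restriction can be done in stages, so subfields of good fields are good. The weights $kd/d_0$ are admissible for $K$, so all fields with $d_0\in\{1,2,3,4,5,7\}$ are good by Theorem~\ref{small}.

For $d_0<d$, let $H(K)$ be the largest of the constants $12TA$ of Theorem~\ref{extension} for the three weights. We start from $\mathcal G_0=\{\Q\}$. Let $\mathcal G_{n+1}$ consist of the fields $K(\alpha)$ of degree dividing $d$, where $K\in\mathcal G_n$ has degree less than $d$ and $\alpha\notin K$ is a totally real algebraic integer of house at most $H(K)$. There are finitely many algebraic integers of bounded degree and house. So each $\mathcal G_n$ is finite, and it is empty once $2^n>d$. Let $\mathcal E_d$ be the set of fields in $\bigcup_n\mathcal G_n$ that are not good.

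A field of degree $d$ that contains a member of $\mathcal E_d$ is not good. Conversely, suppose that $F$ has degree $d$ and is not good. Choose a subfield $K\in\mathcal G_n$ of $F$ with $n$ maximal. If $K$ were good, then $K\ne F$, and $\iota_K^*$ would fail to be surjective in one of the three weights. Theorem~\ref{extension} would give $\alpha\in\Oc\smallsetminus K$ of house at most $H(K)$. Then $K(\alpha)\in\mathcal G_{n+1}$, contrary to the choice of $n$. Hence $K\in\mathcal E_d$.

Thus a field of degree $d$ is good exactly when it contains no member of $\mathcal E_d$, and the theorem follows from Lemma~\ref{three}.
\end{proof}

If $d\le11$ or $d$ is prime, every proper divisor of $d$ is at most $5$. All members of $\mathcal E_d$ then have degree $d$, which proves Corollary~\ref{corfinite}.

\end{document}
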